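\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\textup{\alph{enumi})}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\I}{\mathds{1}}
\newcommand{\R}{\mathds{R}}
\newcommand{\Pp}{\mathds{P}}
\newcommand{\Ee}{\mathds{E}}
\newcommand{\TT}{\mathds{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}
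\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Sharp quasi-ergodicity and cutoff]{Sharp quasi-ergodicity and cutoff\\ for compact strong Feller semigroups on $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider compact, ultracontractive and positivity improving strong Feller semigroups $U_t$ on $L^2(M,\mu)$ with ground state eigenvalue $\lambda_0$. We prove that $U_t$ is exponentially quasi-ergodic for all initial distributions if, and only if, one level set $\{U_t\I>\theta e^{-\lambda_0t}\}$ with $\theta<1$ has finite measure, and we find the exact exponent. The convergence then has a cutoff, with a window that is bounded uniformly in the initial distribution, at the time when ground state domination sets in. For non-local Schr\"odinger operators with the direct jump property this time is asymptotically $|\log\nu(x)|/V(x)$. With no additional hypothesis, we show that the quasi-stationary measure is unique, and we characterize both global attraction and progressive uniform quasi-ergodicity. A self-adjoint example shows that progressive ground state domination alone does not imply quasi-ergodicity.
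\end{abstract}
\maketitle

\section{Introduction}

Let $\{U_t:t\geq0\}$ be a semigroup of positive compact operators on $L^2(M,\mu)$, such as a Schr\"odinger semigroup or the transition semigroup of a killed Markov process. After normalization, a probability measure $\sigma$ on $M$ evolves into
\begin{equation}\label{eq:flow}
 \sigma_t(f):=\frac{\sigma(U_tf)}{\sigma(U_t\I)},\qquad\text{where}\quad\sigma(g):=\int g\,d\sigma .
\end{equation}
For a killed process, this is the law at time $t$ given survival. Let $\phi_0$ and $\psi_0$ be the ground states of $U_t$ and $U_t^*$, with eigenvalue $e^{-\lambda_0t}$. If $\psi_0$ is integrable, then $m:=\psi_0\mu/\|\psi_0\|_1$ is a fixed point of \eqref{eq:flow}, and \emph{quasi-ergodicity} means that $\sigma_t\to m$. We determine i) for which semigroups this happens, ii) the exact exponential rate, and iii) how long a given $\sigma$ needs to get close to $m$.

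We work in the framework of Kaleta \& Schilling \cite{KS}, that is, under \eqref{A0}--\eqref{A3} below. Going beyond the intrinsically ultracontractive semigroups of Knobloch \& Partzsch \cite{KP} and the finite measures $\mu$ of Zhang, Li \& Song \cite{ZLS}, they obtain two main results. The first \cite[Theorem 3.4]{KS} gives exponential quasi-ergodicity if the heat content $Z(t)=\|U_t\I\|_1$ is finite for some $t$. The second \cite[Theorems 5.2, 5.4]{KS} assumes that $U_t\I$ and $U_t^*\I$ vanish at infinity. It says that progressive ground state domination (pGSD) of both semigroups is equivalent to quasi-ergodicity which is uniform on growing compact sets. Here the rate depends on the decay of $U_t\I$ and may be subexponential. A discrete counterpart is in \cite{CKSS}.

Another line of work derives exponential convergence from quasi-compactness on weighted spaces of bounded functions, see Wu \cite{Wu}, Ferr\'e, Rousset \& Stoltz \cite{FRS}, Guillin \emph{et al.}\ \cite{GNW,GLNW}, Bena\"\i m \emph{et al.}\ \cite{BCOV} and Villemonais \cite{Vil}. Criteria of Lyapunov--Doeblin type are given in \cite{BCGM,CV}, and Takeda \cite{Tak} treats symmetric processes with a tightness property. That our condition \eqref{H} is \emph{sufficient} for convergence at \emph{some} exponential rate can be obtained from this theory, in particular from \cite{Vil}, and we do not claim this as new. Our contributions are as follows.

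\medskip
\paragraph{\bfseries A necessary and sufficient condition, and the exact exponent}
By Theorem~\ref{th:main}, exponential quasi-ergodicity holds for all $\sigma$ if, and only if,
\begin{equation}\tag{\textbf{H}}\label{H}
 \mu\big(U_t\I>\theta e^{-\lambda_0t}\big)<\infty\quad\text{for some }t>0\text{ and some }\theta\in(0,1).
\end{equation}
If \eqref{H} fails, then no rate, however slow, is valid for all $\sigma$. If it holds, the optimal exponent is $\min\{\gamma_0,\lambda_\infty-\lambda_0\}$, where $\gamma_0$ is the spectral gap in $L^2$ and $\lambda_\infty$ is the decay rate of $U_t\I$ outside sets of finite measure. In each of the two settings of \cite{KS} we have $\lambda_\infty=\infty$, so the exponent is the full spectral gap.

\medskip
\paragraph{\bfseries Cutoff at the ground state domination time}
Let $T(\sigma)$ be the first time when $\sigma(U_t\I)\leq ce^{-\lambda_0t}\sigma(\phi_0)$, for a fixed large $c$. Under \eqref{H}, the measure $\sigma_t$ is almost singular to $m$ at time $T(\sigma)-s$, and exponentially close to $m$ at time $T(\sigma)+s$, for large $s$ and uniformly in $\sigma$ (Theorem~\ref{th:cutoff}). This identifies the largest region of uniform quasi-ergodicity up to a bounded time shift. For non-local Schr\"odinger operators we find $T(\delta_x)$ with the sharp constant (Theorem~\ref{th:djp}). Cutoff windows for conservative chains are studied e.g.\ in \cite{BBL,PS}; we know of no earlier result of this kind for \eqref{eq:flow}.

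\medskip
\paragraph{\bfseries Quasi-ergodicity without further hypotheses}
Uniqueness of the quasi-stationary measure needs only \eqref{A0}--\eqref{A3} (Proposition~\ref{pr:unique}). The measure $m$ attracts every $\sigma$ exactly if $e^{\lambda_0t}\|U_t\I\|_\infty$ stays bounded (Theorem~\ref{th:global}). Progressive uniform quasi-ergodicity is equivalent to pGSD with every constant above an explicit threshold (Theorem~\ref{th:pgsd}).

One would hope for more. By Tuominen \& Tweedie \cite{TT}, integrability of $\psi_0$ gives convergence from almost every starting point, and the strong Feller property suggests convergence from every point. This is false, even for self-adjoint pGSD semigroups. In particular, the decay assumption cannot simply be deleted from \cite[Theorem 5.4]{KS}. In fact,
\begin{equation}\label{eq:chain}
\begin{aligned}
 \lambda_\infty=\infty\ \Rightarrow\ \eqref{H}\ &\Rightarrow\ m\text{ attracts every }\sigma\\
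 &\Rightarrow\ \text{progressive uniform quasi-ergodicity}\ \Rightarrow\ \text{pGSD}\ \Rightarrow\ \psi_0\in L^1,
\end{aligned}
\end{equation}
and none of these implications can be reversed (Theorem~\ref{th:counter}).

\begin{notation}
We write $\I=\I_M$, $L^p=L^p(M,\mu)$, and $\|\cdot\|_{p,q}$ for the norm of an operator from $L^p$ to $L^q$. The letter $\sigma$ always denotes a probability measure on $M$, and $\cM^1(K)$ is the set of those supported in $K$. As an argument, $x$ stands for $\delta_x$. Constants $C$ may change from line to line.
\end{notation}

\section{Setting and standing assumptions}\label{sec:setup}

Let $M$ be a locally compact Polish space and $\mu$ a locally finite Borel measure which charges all non-empty open sets. Let $\{U_t:t\geq0\}$ be a strongly continuous semigroup on $L^2$ with generator $A$, such that $U_tf(x)=\int u_t(x,y)f(y)\,\mu(dy)$ for all $x\in M$ and $t>0$, with a measurable kernel $u_t\geq0$. In Sections \ref{sec:setup}--\ref{sec:cutoff} we assume, for some $t_0>0$ and all $t>0$:
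\begin{align}
&U_t\text{ is compact on }L^2;\tag{\textbf{A0}}\label{A0}\\
&U_{t_0}\text{ is positivity improving};\tag{\textbf{A1}}\label{A1}\\
&U_t\text{ and }U_t^*\text{ map }L^\infty\text{ into }C_b(M);\tag{\textbf{A2}}\label{A2}\\
&U_{t_0}\text{ and }U_{t_0}^*\text{ are bounded from }L^2\text{ to }L^\infty.\tag{\textbf{A3}}\label{A3}
\end{align}
These conditions are symmetric in $U_t$ and $U_t^*$, so all results apply to the adjoint semigroup as well. We mention the decay condition of \cite{KS}, in the form in which it is used there, only for comparison:
\begin{equation}\tag{\textbf{A4}}\label{A4}
 U_{t_0}\I\text{ and }U_{t_0}^*\I\text{ vanish at infinity.}
\end{equation}

We recall the spectral facts that we need, see \cite[Section 2]{KS}, \cite[Theorem V.6.6]{Sch} and \cite[Sections II.4, V.3]{EN}. The resolvent of $A$ is compact. The number $\lambda_0=\inf\re\Spec(-A)$ is an algebraically simple eigenvalue of $-A$ and $-A^*$. The normalized eigenfunctions $\phi_0,\psi_0\in L^2\cap C_b(M)$ are strictly positive almost everywhere, and
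\[
 \gamma_0:=\inf\{\re\lambda-\lambda_0:\lambda\in\Spec(-A),\ \lambda\neq\lambda_0\}\in(0,\infty].
\]
On the closed null set $\{\phi_0=0\}$ we have $U_t\I=0$, so \eqref{eq:flow} is undefined for measures carried by it. \emph{We remove this set from $M$}, which does not affect the assumptions. Put $t_1:=2t_0$, $\Lambda:=\mu(\phi_0\psi_0)$ and
\[
 Q_t:=e^{\lambda_0t}U_t,\qquad \Pi f:=\Lambda^{-1}\mu(\psi_0f)\,\phi_0,\qquad R_t:=Q_t-\Pi,\qquad c_*:=\Lambda^{-1}\|\psi_0\|_1\in(0,\infty].
\]
We call $\gamma>0$ an \emph{$L^2$-rate} if $\|R_t\|_{2,2}\leq Ce^{-\gamma t}$ for all $t\geq0$. Every $\gamma\in(0,\gamma_0)$ is an $L^2$-rate, and so is $\gamma_0$ in the self-adjoint case.

Part b) of the next lemma is \cite[Lemma 2.1]{ZLS} with an explicit exponent.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Each $U_t$ is bounded on $L^1$, and $\|U_t\|_{\infty,\infty}=\|U_t\I\|_\infty$ is bounded on compact subsets of $(0,\infty)$.
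\item If $\gamma$ is an $L^2$-rate, then $\|R_t\|_{1,\infty}\leq Ce^{-\gamma t}$ for $t\geq t_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) We have $\|U_t\|_{1,1}=\|U_t^*\I\|_\infty<\infty$. The function $\|U_t\|_{\infty,\infty}$ is a supremum of continuous functions $t\mapsto\mu(gU_tf)$ with $f,g\in L^1\cap L^\infty$. Its logarithm is therefore measurable. It is also finite and subadditive, hence bounded above on compact subsets of $(0,\infty)$ \cite[Theorem 7.4.1]{HP}.

b) Write $R_t=Q_{t_0}R_{t-t_1}Q_{t_0}$. By \eqref{A3} and duality, $Q_{t_0}$ maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$.
\end{proof}

By continuity and monotone convergence, such bounds and the semigroup law hold at every point of $M$. The central quantity of the paper is the \emph{domination ratio}
\begin{equation}\label{eq:G}
 G_t(\sigma):=\frac{\sigma(Q_t\I)}{\sigma(\phi_0)}=\frac1{\sigma_t(\phi_0)}\geq\frac1{\|\phi_0\|_\infty},\qquad t\geq0.
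\end{equation}
For an $L^2$-rate $\gamma$, Lemma~\ref{lem:basic}.b) gives
\begin{equation}\label{eq:key}
 \big|G_t(\sigma)\,\sigma_t(f)-\Lambda^{-1}\mu(\psi_0f)\big|\leq Ce^{-\gamma t}\,\frac{\|f\|_1}{\sigma(\phi_0)},\qquad t\geq t_1,\ f\in L^1 .
\end{equation}
If $\psi_0\in L^1$, then $\Pi f=c_*m(f)\phi_0$ and $m(\phi_0)=1/c_*$, and we set
\[
 d_p(t,\sigma):=\sup\big\{|\sigma_t(f)-m(f)|:\|f\|_p\leq1\big\},\qquad p\in[1,\infty].
\]
Thus $d_\infty\in[0,2]$ is the total variation norm of $\sigma_t-m$. Splitting $f$ at $|f|=1$ shows that
\begin{equation}\label{eq:split}
 \|f\|_p\leq1\implies f=f'+f''\ \text{ with }\ \|f'\|_1\leq1,\ \|f''\|_\infty\leq1 .
\end{equation}
In particular, $d_p\leq d_1+d_\infty$.

\section{Quasi-stationary measures and their domain of attraction}

A probability measure $\sigma$ is \emph{quasi-stationary} if $\sigma_t=\sigma$ for all $t>0$. Uniqueness is proved in \cite[Theorems 3.4, 5.5]{KS} under additional hypotheses. None of them is needed.

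\begin{proposition}\label{pr:unique}
A quasi-stationary measure exists if, and only if, $\psi_0\in L^1$. In this case $m$ is the only one.
\end{proposition}
\begin{proof}
If $\psi_0\in L^1$, then $m(U_tf)=e^{-\lambda_0t}m(f)$, so $m$ is quasi-stationary. If $\sigma$ is quasi-stationary, then $G_t(\sigma)=1/\sigma(\phi_0)$ by \eqref{eq:G}. Letting $t\to\infty$ in \eqref{eq:key} gives $\sigma=\sigma(\phi_0)\Lambda^{-1}\psi_0\mu$.
\end{proof}

The next lemma, an argument of Scheff\'e type, reduces quasi-ergodicity to a bound on $G_t$.

\begin{lemma}\label{lem:scheffe}
Let $\cS$ be a non-empty set of probability measures with $\inf_{\sigma\in\cS}\sigma(\phi_0)>0$. Then
\begin{equation}\label{eq:liminf}
 \liminf_{t\to\infty}\,\inf_{\sigma\in\cS}G_t(\sigma)\geq c_* ,
\end{equation}
and the following statements are equivalent.
\begin{enumerate}
\item There is a probability measure $\rho$ such that $\sup_{\sigma\in\cS}|\sigma_t(f)-\rho(f)|\to0$ for each $f\in C_b(M)$.
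\item $\psi_0\in L^1$ and $\limsup_{t\to\infty}\sup_{\sigma\in\cS}G_t(\sigma)\leq c_*$.
\item $\psi_0\in L^1$ and $\sup_{\sigma\in\cS}d_p(t,\sigma)\to0$ for all $p\in[1,\infty]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \eqref{eq:liminf}, take $f=\I_K$ in \eqref{eq:key}, use $\sigma_t(K)\leq1$, and let the compact set $K$ increase to $M$. Clearly c) implies a).

Assume a). With $f=\phi_0$ we get $G_t\to1/\rho(\phi_0)$ uniformly on $\cS$. Then \eqref{eq:key} gives $\rho(f)=\rho(\phi_0)\Lambda^{-1}\mu(\psi_0f)$ for $f\in C_c(M)$. Hence $\psi_0\in L^1$, $\rho=m$ and $1/\rho(\phi_0)=c_*$, which proves b).

Assume b). By \eqref{eq:liminf} we have $G_t\to c_*$ uniformly on $\cS$, so $d_1\to0$ uniformly by \eqref{eq:key}. For compact $K$ we have $d_\infty\leq2\mu(K)d_1+2m(K^c)$. Thus $d_\infty\to0$ uniformly, and c) follows from \eqref{eq:split}.
\end{proof}

\begin{remark}\label{rem:atoms}
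Let $\psi_0\in L^1$ and $\mu(\{x\})>0$. Since $\delta_x\leq C\psi_0\mu$, we have $Q_t\I_{K^c}(x)\leq C\mu(\psi_0\I_{K^c})$ for all $t$. Together with $Q_t\I_K\to\Pi\I_K$, this gives $G_t(x)\to c_*$. Hence $m$ attracts every atom of $\mu$.
\end{remark}

We now characterize global attraction. The implication a)$\Rightarrow$b) is a version of Doob's convergence theorem, cf.\ \cite{GGK}.

\begin{theorem}\label{th:global}
The following statements are equivalent.
\begin{enumerate}
\item $\sup_{t\geq t_1}e^{\lambda_0t}\|U_t\I\|_\infty<\infty$.
\item $\psi_0\in L^1$ and $d_p(t,\sigma)\to0$ for all $p$ and all $\sigma$, uniformly on $\cM^1(K)$ for each compact $K$.
\item For each $\sigma\ll\mu$, the measures $\sigma_t$ converge weakly to a probability measure.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume a), and let $K_n\uparrow M$ be compact. Since $\Pi\I_{K_n}=\lim_tQ_t\I_{K_n}$ is bounded uniformly in $n$, we have $\psi_0\in L^1$. We claim that for every compact $L$,
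\begin{equation}\label{eq:tight}
 \lim_{n\to\infty}\ \sup_{t\geq t_1}\ \sup_{x\in L}Q_{t+1}\I_{K_n^c}(x)=0.
\end{equation}
Otherwise there are $\delta>0$ and $s_n\geq t_1$ such that $f_n:=Q_{s_n}\I_{K_n^c}$ satisfies $\sup_LQ_1f_n\geq\delta$ for all $n$. The $f_n$ are uniformly bounded, and $\mu(\psi_0f_n)=\mu(\psi_0\I_{K_n^c})\to0$. Passing to a subsequence, $g_n:=\sup_{k\geq n}f_k\downarrow0$ almost everywhere. The continuous functions $Q_1g_n$ decrease to $0$ everywhere, hence uniformly on $L$ by Dini's theorem. This contradiction proves \eqref{eq:tight}.

By \eqref{eq:tight} and Lemma~\ref{lem:basic}.b), $Q_t\I\to c_*\phi_0$ boundedly and locally uniformly. So $G_t(\sigma)\to c_*$ for all $\sigma$, uniformly on $\cM^1(K)$, and Lemma~\ref{lem:scheffe} gives b).

Clearly b) implies c). If c) holds, then $\sup_{t\geq t_1}\sigma(Q_t\I)<\infty$ for each $\sigma\ll\mu$, by Lemmas \ref{lem:scheffe} and \ref{lem:basic}.a). The uniform boundedness principle on $L^1$ yields a).
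\end{proof}

\section{Level sets of the total mass and exponential quasi-ergodicity}

We measure the size of $U_t\I$ outside sets of finite measure by
\[
 \alpha(t):=\inf\big\{a>0:\mu(U_t\I>a)<\infty\big\},\qquad
 \lambda_\infty:=\sup_{t>0}\Big(-\frac1t\log\alpha(t)\Big)\in(-\infty,\infty].
\]
Condition \eqref{H} says precisely that $\lambda_\infty>\lambda_0$. If $Z(t)<\infty$ for some $t$, or if \eqref{A4} holds, then $\lambda_\infty=\infty$. The number $e^{-\lambda_\infty t}$ takes the place of the essential spectral radius in \cite{Wu}.

\begin{lemma}\label{lem:drift}
If $0<\kappa<\lambda_\infty-\lambda_0$, then $Q_t\I\leq C(\phi_0+e^{-\kappa t})$ for all $t\geq t_1$.
\end{lemma}
\begin{proof}
Choose $\tau>0$ and $\theta\in(0,e^{-\kappa\tau})$ such that $\{Q_\tau\I>\theta\}$ has finite measure. Then $Q_\tau\I\leq\theta+h_1$ with $0\leq h_1\in L^1$. As $Q_\tau$ is bounded on $L^1$, induction gives $Q_{n\tau}\I\leq\theta^n+h_n$ with $0\leq h_n\in L^1$. Put $\tau':=n\tau+t_1$. For every $N>0$,
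\[
 Q_{\tau'}\I\leq\theta^n\|Q_{t_1}\|_{\infty,\infty}+\|Q_{t_1}\|_{1,\infty}\|(h_n-N\phi_0)^+\|_1+N\phi_0 .
\]
Taking first $n$ and then $N$ large, we obtain $Q_{\tau'}\I\leq e^{-\kappa\tau'}+N\phi_0$. Since $Q_{\tau'}\phi_0=\phi_0$, iteration gives $Q_{k\tau'}\I\leq e^{-\kappa k\tau'}+C\phi_0$ for all $k\geq0$. Finally, write $t=k\tau'+u$ with $t_1\leq u<t_1+\tau'$ and use Lemma~\ref{lem:basic}.a).
\end{proof}

The following is our main theorem. Estimate \eqref{eq:main} contains that of \cite[Theorem 3.4]{KS}.

\begin{theorem}\label{th:main}
Assume \eqref{A0}--\eqref{A3}. The following statements are equivalent.
\begin{enumerate}
\item Condition \eqref{H} holds.
\item $\psi_0\in L^1$, and there are $C,\gamma>0$ such that for all $p\in[1,\infty]$ and all $\sigma$,
\begin{equation}\label{eq:main}
 \sup_{\|f\|_p\leq1}\left|\frac{\sigma(U_tf)}{\sigma(U_t\I)}-m(f)\right|\leq Ce^{-\gamma(t-s)}\,\frac{e^{\lambda_0s}\sigma(U_s\I)}{\sigma(\phi_0)},\qquad s\geq0,\ t\geq s+t_1 .
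\end{equation}
\item $\psi_0\in L^1$, and there are a compact set $K$ with $\mu(K)>0$ and a positive function $\epsilon(t)\to0$ such that $\sigma_t(K)-m(K)=O(\epsilon(t))$ for each $\sigma\ll\mu$. The implied constant may depend on $\sigma$.
\end{enumerate}
If they hold, the optimal exponent is $\gamma_*:=\min\{\gamma_0,\lambda_\infty-\lambda_0\}$, in the following sense.
\begin{itemize}
\item[(i)] For every $L^2$-rate $\gamma<\lambda_\infty-\lambda_0$, in particular for every $\gamma\in(0,\gamma_*)$, we have \eqref{eq:main} and
\begin{equation}\label{eq:norm}
 \|R_t\|_{\infty,\infty}\leq Ce^{-\gamma t},\qquad t\geq t_1.
\end{equation}
\item[(ii)] If $\sigma_t(f)-m(f)=O(e^{-\eta t})$ for each $\sigma\ll\mu$ and each $f\in L^1\cap L^\infty$, then $\eta\leq\gamma_*$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Proof of} a)$\Rightarrow$b) \emph{and} (i). By Lemma~\ref{lem:drift} and Theorem~\ref{th:global} we have $\psi_0\in L^1$, so $\Pi$ is bounded on $L^\infty$. Let $\gamma<\lambda_\infty-\lambda_0$ be an $L^2$-rate. Choose $\tau>0$ and $\theta\in(0,e^{-\gamma\tau})$ such that $E:=\{Q_\tau\I>\theta\}$ has finite measure. For $\|f\|_\infty\leq1$ and $t\geq t_1$,
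\[
 R_{t+\tau}f=R_t(\I_EQ_\tau f)+R_t(\I_{E^c}Q_\tau f),
\]
where $\|\I_EQ_\tau f\|_1\leq\mu(E)\|Q_\tau\I\|_\infty$ and $\|\I_{E^c}Q_\tau f\|_\infty\leq\theta$. By Lemma~\ref{lem:basic}.b), the function $y(t):=e^{\gamma t}\|R_t\|_{\infty,\infty}$ satisfies
\[
 y(t+\tau)\leq C+\theta e^{\gamma\tau}y(t).
\]
It is bounded on $[t_1,t_1+\tau]$ and $\theta e^{\gamma\tau}<1$, so it is bounded on $[t_1,\infty)$. This is \eqref{eq:norm}.

Now let $\|f\|_p\leq1$ and $f_0:=f-m(f)$, so that $\Pi f_0=0$. By \eqref{eq:split} we have $|m(f)|\leq1+\|\psi_0\|_\infty/\|\psi_0\|_1$. Together with \eqref{eq:norm} and Lemma~\ref{lem:basic}.b), this gives $\|Q_uf_0\|_\infty=\|R_uf_0\|_\infty\leq Ce^{-\gamma u}$ for $u\geq t_1$. Using \eqref{eq:G},
\[
 |\sigma_t(f)-m(f)|=\frac{|\sigma(Q_sQ_{t-s}f_0)|}{\sigma(Q_t\I)}\leq C\|\phi_0\|_\infty\,e^{-\gamma(t-s)}G_s(\sigma).
\]

The implication b)$\Rightarrow$c) is obvious.

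\emph{Proof of} c)$\Rightarrow$a). Let $\gamma$ be any $L^2$-rate and $\epsilon_1(t):=\epsilon(t)+e^{-\gamma t}$. Since $m(K)>0$, \eqref{eq:key} with $f=\I_K$ gives $G_t(\sigma)=c_*+O(\epsilon_1(t))$. This means $\sigma(R_t\I)=O(\epsilon_1(t))$ for each $\sigma\ll\mu$. On bounded subsets of $[t_1,\infty)$, the function $\epsilon_1$ is bounded below and $\|R_t\I\|_\infty$ is bounded above. The uniform boundedness principle on $L^1$ therefore yields $\|R_t\I\|_\infty\leq C\epsilon_1(t)$ for $t\geq t_1$. Hence
\[
 \{Q_t\I>2C\epsilon_1(t)\}\subset\{c_*\phi_0>C\epsilon_1(t)\},
\]
and this set has finite measure because $\phi_0\in L^2$. We conclude that
\begin{equation}\label{eq:alpha}
 e^{\lambda_0t}\alpha(t)\leq2C\big(\epsilon(t)+e^{-\gamma t}\big),\qquad t\geq t_1,
\end{equation}
which implies \eqref{H}.

\emph{Proof of} (ii). We may assume $\eta>0$. From \eqref{eq:alpha} with $\epsilon(t)=e^{-\eta t}$ we get $\min\{\eta,\gamma_0\}\leq\lambda_\infty-\lambda_0$. It remains to show $\eta\leq\gamma_0$.

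Let $f,g\in L^1\cap L^\infty$ with $m(f)=0$. By Lemma~\ref{lem:drift}, $\sigma(Q_tf)=\sigma(Q_t\I)\sigma_t(f)=O(e^{-\eta t})$ for $\sigma\ll\mu$, and so $\mu(gQ_tf)=O(e^{-\eta t})$. Taking Laplace transforms, the meromorphic function $z\mapsto\mu\big(g\,(z-\lambda_0-A)^{-1}f\big)$ has no pole in $\{\re z>-\eta\}$. Suppose that $\lambda\neq\lambda_0$ is an eigenvalue of $-A$ with $\re\lambda-\lambda_0<\eta$, and let $P$ be its Riesz projection. The residue at $z=\lambda_0-\lambda$ is $\mu(gPf)$, so $Pf=0$. The functions $f$ under consideration are dense in $\psi_0^\perp\subset L^2$, and $P\phi_0=0$. Thus $P=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:gap}
If the heat content is finite for some $t$, or if \eqref{A4} holds, then \eqref{eq:main} is true for every $\gamma\in(0,\gamma_0)$. If the semigroup is also self-adjoint, it is true for $\gamma=\gamma_0$. It is false for every $\gamma>\gamma_0$.
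\end{corollary}

\section{Progressive ground state domination and cutoff}\label{sec:cutoff}

\begin{definition}[cf.\ \cite{KS}]
An increasing family $\{K_t:t\geq t_2\}$ of compact sets is \emph{exhausting} if every compact set lies in some $K_t$. The semigroup is \emph{pGSD with constant $c$} if there is such a family with $G_t(x)\leq c$ for all $x\in K_t$ and $t\geq t_2$. It is \emph{progressively uniformly quasi-ergodic} if there are an exhausting family and a probability measure $\rho$ such that $(\delta_x)_t\to\rho$ in total variation, uniformly for $x\in K_t$.
\end{definition}

We begin with the form that \cite[Theorem 5.4]{KS} takes when \eqref{A4} is dropped. The constant in pGSD now matters.

\begin{theorem}\label{th:pgsd}
Assume \eqref{A0}--\eqref{A3}.
\begin{enumerate}
\item If the semigroup is pGSD with constant $c$, then $c_*\leq c$. In particular, $\psi_0\in L^1$.
\item The semigroup is progressively uniformly quasi-ergodic if, and only if, $\psi_0\in L^1$ and it is pGSD with every constant $c>c_*$.
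\end{enumerate}
\end{theorem}
\begin{proof}
Part a) follows from \eqref{eq:liminf}. For b) we use a diagonal argument. Fix compact sets $L_n\uparrow M$ with $L_n\subset\operatorname{int}L_{n+1}$. If a bound holds on $L_n$ for $t\geq s_n$, where $s_n\uparrow\infty$, then the sets $K_t:=L_n$, $s_n\leq t<s_{n+1}$, form an exhausting family on which the corresponding bound holds. Thus pGSD with every $c>c_*$ means that $\limsup_t\sup_{x\in K}G_t(x)\leq c_*$ for every compact $K$. Likewise, progressive uniform quasi-ergodicity means locally uniform convergence of $(\delta_x)_t$. Now apply Lemma~\ref{lem:scheffe} to $\cS=\{\delta_x:x\in K\}$.
\end{proof}

All implications in \eqref{eq:chain} are now proved. Next we locate the time at which quasi-ergodicity sets in. Fix $c>c_*$ and define the \emph{domination time}
\[
 T(\sigma):=\inf\{t\geq0:G_t(\sigma)\leq c\}.
\]

\begin{theorem}\label{th:cutoff}
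Assume \eqref{A0}--\eqref{A3} and \eqref{H}, and let $\gamma<\lambda_\infty-\lambda_0$ be an $L^2$-rate. There is a constant $C$ such that the following holds for all $\sigma$ and all $p\in[1,\infty]$.
\begin{enumerate}
\item If $s\geq t_1+1$, then $d_p(T(\sigma)+s,\sigma)\leq Ce^{-\gamma s}$.
\item If $t_1+1\leq s\leq T(\sigma)$, then $d_\infty(T(\sigma)-s,\sigma)\geq2-Ce^{-\gamma s/2}-2m\big(\phi_0\leq e^{-\gamma s/2}\big)$.
\end{enumerate}
Moreover, for every $\kappa\in(0,\lambda_\infty-\lambda_0)$ there is a constant $C_\kappa$ such that
\begin{equation}\label{eq:Tbound}
 T(\sigma)\leq s+\kappa^{-1}\log^+G_s(\sigma)+C_\kappa\qquad\text{for all $\sigma$ and all }s\geq0 .
\end{equation}
\end{theorem}
\begin{proof}
Apply $\sigma(Q_s\,\cdot\,)/\sigma(\phi_0)$ to $Q_u\I$. By \eqref{eq:norm} and Lemma~\ref{lem:drift}, for $s\geq0$ and $u\geq t_1$,
\begin{equation}\label{eq:Grec}
 G_{s+u}(\sigma)\leq c_*+C_1e^{-\gamma u}G_s(\sigma),\qquad G_{s+u}(\sigma)\leq C_2\big(1+e^{-\kappa u}G_s(\sigma)\big).
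\end{equation}
With $u=t_1+\kappa^{-1}\log^+G_s(\sigma)$, the second inequality gives $G_{s+u}(\sigma)\leq2C_2$. By the first, the ratio is at most $c$ after a further time which does not depend on $\sigma$ or $s$. This proves \eqref{eq:Tbound}. In particular, $T:=T(\sigma)$ is finite.

There is some $s'\in[T,T+1]$ with $G_{s'}(\sigma)\leq c$. Using it in \eqref{eq:main} gives a).

For b), note that $G_{T-1}(\sigma)>c$. The first inequality in \eqref{eq:Grec} gives $c-c_*<C_1e^{-\gamma(s-1)}G_{T-s}(\sigma)$. By \eqref{eq:G}, this means $\sigma_{T-s}(\phi_0)\leq Ce^{-\gamma s}$. For $E:=\{\phi_0>e^{-\gamma s/2}\}$, Markov's inequality yields $\sigma_{T-s}(E)\leq Ce^{-\gamma s/2}$. It remains to use $d_\infty(T-s,\sigma)\geq2\big(m(E)-\sigma_{T-s}(E)\big)$.
\end{proof}

The lower bound in b) does not depend on $\sigma$ and tends to $2$ as $s\to\infty$. Hence, for every $\delta\in(0,2)$, the first time at which $d_\infty(t,\sigma)\leq\delta$ differs from $T(\sigma)$ by at most a constant, uniformly in $\sigma$.

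\begin{corollary}\label{cor:prog}
In the setting of Theorem~\ref{th:cutoff} the following assertions hold.
\begin{enumerate}
\item The semigroup is pGSD. More precisely, $G_t(x)\leq C$ if $t\geq t_1$ and $\phi_0(x)\geq e^{-\kappa t}$.
\item If it is pGSD along $\{K_t:t\geq t_2\}$, then
\[
 \sup_{\sigma\in\cM^1(K_{t-s})}d_p(t,\sigma)\leq Ce^{-\gamma s},\qquad t_1\leq s\leq t-t_2 .
\]
\item $d_\infty(t,\sigma)\leq Ce^{-\gamma(t-s)}G_s(\sigma)^{\gamma/\kappa}$ for all $\sigma$ and all $s,t\geq0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part a) is Lemma~\ref{lem:drift}, and b) follows from \eqref{eq:main}. Since $d_\infty\leq2$, Theorem~\ref{th:cutoff}.a) gives $d_\infty(t,\sigma)\leq Ce^{-\gamma(t-T(\sigma))}$ for all $t\geq0$. Now c) follows from \eqref{eq:Tbound} and \eqref{eq:G}.
\end{proof}

Under \eqref{A4}, pGSD is therefore automatic. On $K_{at}$ we get the rate $e^{-\gamma(1-a)t}$, whereas the rate in \cite[Theorem 5.2]{KS} is never better than $e^{-\gamma(1-a)t/2}$ and can be subexponential. Moreover, $K_{at}$ can be replaced by $K_{t-s(t)}$ for any $s(t)\to\infty$ with $s(t)\leq t-t_2$. If $\lambda_\infty=\infty$, then c) shows that, in total variation, the space rate $G_s(\sigma)$ of \cite[Theorem 3.4]{KS} can be replaced by an arbitrarily small positive power of it.

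\begin{remark}
a) Condition \eqref{H} is necessary for Theorem~\ref{th:cutoff}.a), with any rate. Let $\psi_0\in L^1$ and $\delta:=1-c_*/c$. Every measure $\sigma=(1-\delta)m+\delta\sigma'$ has $T(\sigma)=0$, and $\sigma(R_t\I)=\delta\sigma'(R_t\I)$. If $d_\infty(t,\sigma)\to0$ uniformly for these measures, then $G_t(\sigma)\to c_*$ uniformly, so $\|R_t\I\|_\infty\to0$. This gives \eqref{H} as in the proof of \eqref{eq:alpha}.

b) The window cannot be made smaller in general. For $-A=-\Delta+|x|^2$ on $\R^d$, Mehler's formula shows that $(\delta_x)_t$ is normal with mean $x/\cosh2t$ and covariance $\tanh(2t)\,\mathrm{Id}$, and that
\[
 G_t(x)=c_*(1+e^{-4t})^{-d/2}\exp\big(|x|^2/(1+e^{4t})\big),
\]
cf.\ \cite[Section 7.2]{KS}. Hence $|x|e^{-2T(x)}\to b:=\sqrt{\log(c/c_*)}$ as $|x|\to\infty$. For each $s\in\R$, $d_\infty(T(x)+s,x)$ converges to the distance between two standard normal laws whose means are $2be^{-2s}$ apart. This distance lies in $(0,2)$ and is of order $e^{-2s}=e^{-\gamma_0s}$ as $s\to\infty$.
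\end{remark}

\section{Examples and applications}

\subsection{The cutoff time for non-local Schr\"odinger operators}
Let $X$ be a symmetric L\'evy process in $\R^d$ with L\'evy density $\nu$ and semigroup $P_t$, and let
\[
 U_th(x)=\Ee\big[e^{-\int_0^tV(x+X_s)\,ds}h(x+X_t)\big].
\]
We assume the hypotheses of \cite[Theorem 1.1]{KS20}, which are also those of \cite[Section 7.3]{KS}. We use them only through the following facts from these papers.
\begin{itemize}
\item $\nu(x)\asymp f(|x|)$ for a decreasing profile $f$. The function $f_1(x):=f(|x|)\wedge1$ has the direct jump property $f_1*f_1\leq Cf_1$, and $f_1(x+y)\leq Ce^{C|y|}f_1(x)$.
\item $V$ is locally bounded, and $V(x)\asymp g(|x|)$ for large $|x|$, where $g$ increases to $\infty$.
\item $U_t$ is self-adjoint, \eqref{A0}--\eqref{A4} hold, $\phi_0>0$, and $\phi_0(x)\asymp f(|x|)/g(|x|)$ for large $|x|$.
\end{itemize}
We consider the regime in which ground state domination is not uniform: we assume that
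\[
 \Theta(r):=|\log f(r)|/g(r)
\]
increases to $\infty$ on some $[r_0,\infty)$, and we put $\Theta(r):=\Theta(r_0)$ for $r<r_0$. In \cite{KS20,KS}, pGSD is obtained on $\{\Theta(|x|)\leq\theta t\}$ for some $\theta\in(0,1)$. We show that the true threshold is $\theta=1$.

\begin{theorem}\label{th:djp}
If $V(x)/g(|x|)\to1$ as $|x|\to\infty$, then
\[
 \lim_{|x|\to\infty}\frac{T(x)\,V(x)}{|\log\nu(x)|}=1 .
\]
Consequently, for $0<a<a'<1$, all $p\in[1,\infty]$ and all large $t$,
\[
 d_p(t,\sigma)\leq Ce^{-(1-a')\gamma_0t}\quad\text{whenever}\quad\supp\sigma\subset\{x:\Theta(|x|)\leq at\}.
\]
For $a>1$, on the other hand, $\inf\{d_\infty(t,x):\Theta(|x|)\geq at\}\to2$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Adding a constant to $V$ changes neither $\sigma_t$ nor $G_t$, so we assume $V\geq0$. For large $r$ we have $1\leq g(r+1)/g(r)\leq|\log f(r+1)|/|\log f(r)|\to1$. Thus the infimum $V_*$ and the supremum $V^*$ of $V$ over $B(x,1)$ are both asymptotic to $g(|x|)$.

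\emph{Lower bound.} The semigroup of $X$ killed on leaving $B(0,1/2)$ is self-adjoint. Its $L^2$-norm is $e^{-\lambda t}$ for some $\lambda<\infty$, and this is at most its $L^\infty$-norm. Hence $\Pp(|X_s|<1\text{ for all }s\leq t)\geq e^{-\lambda t}$, and
\[
 G_t(x)\geq e^{-t(V^*+\lambda)}/\phi_0(x).
\]
Since $\phi_0\leq Cf_1$, we get $T(x)\geq(|\log f(|x|)|-C)/(V^*+\lambda)\sim\Theta(|x|)$.

\emph{Two auxiliary estimates.} Write $X=Y+Z$, where $Z$ is compound Poisson with L\'evy density $\nu_1(z):=\nu(z)\I_{\{|z|>1\}}$ and $Y$ is independent of $Z$. Then $Y$ is a martingale with jumps bounded by $1$, and $\Ee e^{C|Y_t|}\leq C'e^{C't}$ \cite[Theorem 25.17]{Sato}. Fix $x$ with $|x|$ large and put $w(y):=f_1(y)+f_1(x)$. With constants independent of $x$,
\[
 w(y+z)\leq Ce^{C|z|}w(y),\qquad\nu_1*w\leq Cw,\qquad\text{and hence}\qquad\Ee w(y+Z_t)\leq e^{Ct}w(y).
\]
We claim that, for some $k$ independent of $x$,
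\begin{equation}\label{eq:aux}
 P_tw\leq Ce^{kt}w\qquad\text{and}\qquad U_1w(x)\leq Cw(x)/V_* .
\end{equation}
The first bound follows by independence. For the second, let $J$ be the first jump time of $Z$, and let $S$ be the exit time of $Y$ from $B(0,1)$. Before time $J\wedge S$, the process $x+X$ stays in $B(x,1)$. Therefore
\[
 U_1w(x)\leq C\,\Ee\big[e^{-V_*(J\wedge1)}w(x+Z_1)\big]+Cw(x)\,\Ee\big[e^{-V_*(S\wedge1)}e^{C|Y_1|}\big].
\]
Conditioning on the first jump of $Z$, the first expectation is at most
\[
 e^{-V_*}w(x)+Cw(x)\int_0^1e^{-V_*s}\,ds\leq Cw(x)/V_*.
\]
Since $|Y_{S\wedge1}|\leq2$, the strong Markov property bounds the second expectation by $C\Ee e^{-V_*(S\wedge1)}$. This is at most $C/V_*$, because $\Pp(S\leq s)\leq\Ee|Y_s|^2=Cs$ by Doob's inequality. This proves \eqref{eq:aux}.

\emph{Upper bound.} Fix $\epsilon>0$ and put $t:=(1+\epsilon)\Theta(|x|)$. Choose $R\geq r_0$ such that $f(R)<1$, $g$ is increasing on $[R,\infty)$, and $(1+\epsilon)V(y)\geq g(|y|)$ for $|y|\geq R$. Let $|x|\geq R$. By the monotonicity of $\Theta$ and $g$,
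\[
 tV(y)\geq\Theta(|x|)\,g(|y|)\geq\big|\log f(|y|\wedge|x|)\big|,\qquad|y|\geq R .
\]
Hence $e^{-tV}\leq C_\epsilon w$ on $\R^d$. Jensen's inequality, used as in \cite[Lemma 7.2]{KS}, and \eqref{eq:aux} give
\[
 U_t\I\leq\frac1t\int_0^tP_s\big(e^{-tV}\big)\,ds\leq C_\epsilon e^{kt}w .
\]
Applying $U_1$ and using \eqref{eq:aux} again,
\[
 U_{t+1}\I(x)\leq C_\epsilon e^{kt}f_1(x)/V_*\leq C_\epsilon e^{kt}\phi_0(x).
\]
Thus $G_{t+1}(x)\leq C_\epsilon e^{k't}$ for some $k'>0$. Since $\lambda_\infty=\infty$, we may take $\kappa=k'/\epsilon$ and $s=t+1$ in \eqref{eq:Tbound}. This yields $T(x)\leq(1+\epsilon)^2\Theta(|x|)+C_\epsilon$, and so $T(x)\sim\Theta(|x|)$.

The remaining assertions follow from Theorem~\ref{th:cutoff} with $\gamma=\gamma_0$. Here we use that $T$ is locally bounded, by \eqref{eq:Tbound}, and that $\sigma_t$ is a mixture of the measures $(\delta_x)_t$ with $x\in\supp\sigma$.
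\end{proof}

\begin{example}
Let $\beta\in(0,1)$. For the fractional Laplacian of order $\alpha$ and $V(x)=(1\vee\log|x|)^\beta$, we get
\[
 T(x)\sim(d+\alpha)(\log|x|)^{1-\beta}.
\]
If $f(r)=e^{-br}r^{-\delta}$ for $r\geq1$, with $\delta>(d+1)/2$, and $V(x)=(1\vee|x|)^\beta$, we get $T(x)\sim b|x|^{1-\beta}$. In both cases the convergence is exponential on $\{\Theta(|x|)\leq at\}$ for every $a<1$ and every $\beta$. The bound in \cite[Example 7.4]{KS} is only stretched exponential when $\beta<1/2$.
\end{example}

\subsection{Counterexamples}

\begin{theorem}\label{th:counter}
For each of the following statements there is a self-adjoint semigroup which satisfies \eqref{A0}--\eqref{A3}, has an everywhere positive ground state $\phi_0\in L^1$, and makes the statement true.
\begin{enumerate}
\item \eqref{H} holds and $\gamma_*=\lambda_\infty-\lambda_0<\gamma_0$.
\item $m$ attracts every $\sigma$, but \eqref{H} fails.
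\item The semigroup is progressively uniformly quasi-ergodic, but $m$ does not attract every $\sigma$.
\item The semigroup is pGSD, but for some $x\in M$ the measures $(\delta_x)_t$ do not converge weakly.
\item The semigroup is not pGSD.
\end{enumerate}
\end{theorem}

We attach long channels to a torus. Mass which enters the $n$-th channel runs through it for a time close to $\tau_n$ and is then killed. In c)--e) this mass grows exponentially on the way, and the entrances are much easier to reach from the origin than from a typical point.

\begin{proof}
\emph{Step 1: parameters.} Let $\TT=\R^2/\mathds Z^2$ with Lebesgue measure, and let $p_t$ be the heat kernel of $\Delta$ on $\TT$. Then $0<p_t\leq p_t(0)\asymp1\vee t^{-1}$. Fix $\omega\in\{-1,0,1\}$ and numbers $0<h_n\leq n$, $n\geq1$. Choose $s_n>0$ so small that
\[
 \beta_n:=\int_0^1p_{u+s_n}(0)\,du\geq4^n .
\]
Then choose integers $3\leq\tau_1<\tau_2<\dots$ so large that
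\[
 a_n:=h_ne^{-\tau_n}/\beta_n\quad\text{and}\quad b_n:=a_np_{s_n}\quad\text{satisfy}\quad\tau_n\|b_n\|_\infty\leq2^{-n}.
\]

For an integer $r_n\geq24n$, let $D_n$ be a copy of $\{0,1,\dots,r_n\tau_n-1\}$ with $\mu(\{j\})=2^j$, and denote its point $0$ by $o_n$. Let $L_n$ generate the walk on $D_n$ which steps up at rate $2r_n$, steps down at rate $r_n$ if $j>0$, and is killed on reaching $r_n\tau_n$. The operator $L_n$ is symmetric in $L^2(D_n,\mu)$. For $v(j)=2^{-j/2}$ we have $-L_nv\geq(3-2\sqrt2)r_nv$, so $-L_n\geq r_n/6$ as a quadratic form.

Let $\zeta_n$ be the lifetime of the walk started at $o_n$. We take $r_n$ so large that
\begin{equation}\label{eq:zeta}
 \Pp(\zeta_n>\tau_n-1)\geq1-2^{-n},\qquad\Ee e^{2\zeta_n}\leq2e^{2\tau_n}.
\end{equation}
The first requirement can be met because $\zeta_n\to\tau_n$ in probability as $r_n\to\infty$, by the law of large numbers. For the second, let $\vartheta\sim2/r_n$ solve $r_n(2e^{-\vartheta}+e^\vartheta-3)=-2$. Then $\exp\big(2t+\vartheta(r_n\tau_n-j_t)\big)$ is a supermartingale along the walk $j_t$ up to time $\zeta_n$. So $\Ee e^{2\zeta_n}\leq e^{\vartheta r_n\tau_n}$, which tends to $e^{2\tau_n}$ as $r_n\to\infty$. By \eqref{eq:zeta},
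\begin{equation}\label{eq:k}
 k_n(s):=e^{\omega s}\,\Pp(\zeta_n>s)\leq2e^{\tau_n-|s-\tau_n|},\qquad s\geq0 .
\end{equation}

\emph{Step 2: the semigroup.} Let $M$ be the topological sum of $\TT$ and the sets $D_n$. Define $\phi:=1$ on $\TT$ and $\phi:=a_n(-L_n-\omega)^{-1}\I_{\{o_n\}}$ on $D_n$. Then $\phi>0$ and $\|\phi\|_{L^2(D_n)}\leq a_n$. The function $W:=\sum_n\phi(o_n)b_n$ is continuous on $\TT$, and $0<W\leq1$. Put
\[
 A_0:=(\Delta-W)\oplus\bigoplus_n(L_n+\omega),\qquad
 Bf:=\sum_n\Big(f(o_n)\,b_n+\I_{\{o_n\}}\int_\TT b_nf\Big),\qquad A:=A_0+B .
\]
The operator $B$ is symmetric and positivity preserving. It has norm at most $1$ on every $L^p$, and it maps $L^\infty$ boundedly into $L^1$. The Dyson--Phillips series expresses $U_t:=e^{tA}$ as a sum of positive kernels built from $U_t^0:=e^{tA_0}$ and $B$. It gives $\|U_t\|_{p,p}\leq e^{2t}$ and, pointwise on bounded functions,
\begin{equation}\label{eq:duhamel}
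 U_t=U_t^0+\int_0^tU_u^0BU_{t-u}\,du=U_t^0+\int_0^tU_uBU_{t-u}^0\,du .
\end{equation}

We check the assumptions. Since $r_n\to\infty$, the self-adjoint operator $A_0$ has compact resolvent, and so has $A$. This gives \eqref{A0}. The first three terms of the series add up to a strictly positive kernel, which gives \eqref{A1}. By the first identity in \eqref{eq:duhamel}, $U_t$ inherits \eqref{A2} from $U_t^0$. The same identity and $\|U_u^0\|_{2,\infty}\leq Cu^{-1/2}$, $u\leq1$, give \eqref{A3} for every $t_0>0$.

By construction, $\phi\in L^2$ and $A\phi=0$. Hence $\lambda_0=0$ and $\phi_0=\psi_0=\phi/\|\phi\|_2$. By symmetry and \eqref{eq:k},
\[
 \|\phi\|_{L^1(D_n)}=a_n\int_0^\infty k_n(s)\,ds\leq4h_n/\beta_n\leq4n\,4^{-n},
\]
so $\phi_0\in L^1$.

By \eqref{eq:duhamel} we have $0\leq U_t\I-U_t^0\I\in L^1$. Outside $\TT$ we have $U_t^0\I\leq e^{\omega t}$, and $U_t^0\I(o_n)=k_n(t)\to e^{\omega t}$ as $n\to\infty$. Therefore $\alpha(t)=e^{\omega t}$ and $\lambda_\infty=-\omega$.

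\emph{Step 3: proof of} a) \emph{and} b). Take $h_n=1$. For $\omega=-1$, all eigenvalues of $A_0$ but one are at most $-4$. Since $\|B\|_{2,2}\leq1$, we get $\gamma_0\geq3>1=\lambda_\infty-\lambda_0$. This is a).

For $\omega=0$, condition \eqref{H} fails. We have
\[
 \|BU_s^0\I\|_2\leq\sum_n\|b_n\|_\infty k_n(s)+e^{-s\min W},
\]
and this is integrable over $s>0$, because $\int_0^\infty k_n=\Ee\zeta_n\leq\tau_n+1$ by \eqref{eq:zeta} and Jensen's inequality. Also $\|U_u\|_{2,\infty}\leq C$ for $u\geq1$, and $\|U_uBU_s^0\I\|_\infty\leq e^2$ for $u\leq1$. The second identity in \eqref{eq:duhamel} now gives $\sup_t\|U_t\I\|_\infty<\infty$, and b) follows from Theorem~\ref{th:global}.

\emph{Step 4: two estimates for $\omega=1$.} Since $BU_s^0\I_{D_n}=k_n(s)b_n$, \eqref{eq:duhamel} gives
\[
 U_t\I_{D_n}(x)=\int_0^tU_ub_n(x)\,k_n(t-u)\,du,\qquad x\in\TT .
\]
For $u\geq1$ we have $\|U_ub_n\|_\infty\leq C\|b_n\|_1=Ca_n$, by Lemma~\ref{lem:basic}.b). The function $\Phi:=\int_0^1U_u^0b_n\,du$ is bounded by $a_n\beta_n$, and so
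\[
 \int_0^1U_ub_n\,du\leq\Phi+\int_0^1U_uB\Phi\,du\leq Ca_n\beta_n .
\]
Together with \eqref{eq:k} and $a_n\beta_ne^{\tau_n}=h_n$, this yields
\begin{equation}\label{eq:upper}
 U_t\I_{D_n}(x)\leq Ch_n\big(4^{-n}+e^{-|t-\tau_n|}\big),\qquad x\in\TT,\ t\geq1 .
\end{equation}
For $0<u\leq1$ we have $U_ub_n(0)\geq e^{-1}a_np_{u+s_n}(0)$, and $k_n(\tau_n-1-u)\geq\frac12e^{\tau_n-2}$ by \eqref{eq:zeta}. At the origin $0\in\TT$ we therefore obtain
\begin{equation}\label{eq:lower}
 U_{\tau_n-1}\I_{D_n}(0)\geq\tfrac12e^{-3}h_n .
\end{equation}

\emph{Step 5: proof of} c)--e). Let $\omega=1$. Every compact set is contained in the union of $\TT$ and finitely many atoms, and $G_t(x)\to c_*$ at each atom by Remark~\ref{rem:atoms}.

Take $h_n=1/n$. By \eqref{eq:upper}, $\sum_{n>N}U_t\I_{D_n}\leq C/N$ on $\TT$ for $t\geq1$. With Lemma~\ref{lem:basic}.b) this gives $G_t\to c_*$ uniformly on $\TT$. By Theorem~\ref{th:pgsd}, the semigroup is progressively uniformly quasi-ergodic. But $U_{\tau_n-1}\I(o_n)\geq k_n(\tau_n-1)\to\infty$, so c) follows from Theorem~\ref{th:global}.

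Take $h_n=1$. By \eqref{eq:upper} and Lemma~\ref{lem:basic}.b), $U_t\I\leq C$ on $\TT$ for $t\geq1$. Thus $\limsup_t\sup_KG_t$ is bounded by a constant which does not depend on the compact set $K$. The diagonal argument of Theorem~\ref{th:pgsd} shows that the semigroup is pGSD. By \eqref{eq:lower}, however, $(\delta_0)_{\tau_n-1}(D_n)$ is bounded away from zero. The sequence $(\delta_0)_{\tau_n-1}$ is not tight, so it has no weak limit. This is d).

Finally, take $h_n=n$. Then $G_{\tau_n-1}(0)\to\infty$ by \eqref{eq:lower}, which proves e).
\end{proof}

The semigroups $e^{-2t}U_t$ are sub-Markovian and have the same normalized evolution \eqref{eq:flow}. All five phenomena therefore occur for symmetric killed Markov processes.

\end{document}
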